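# Understanding Exhaustive Search in Resolution: Strong Lower Bounds for Random Formulas and Trade-offs via Substitutions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Exhaustive search refutes any unsatisfiable CNF formula over $n$ variables in resolution in length $O(2^n)$ and space $n+O(1)$. It is a well-known open problem whether resolution, the proof system underlying clause learning SAT solvers, can always improve the base 2 for $k$-CNF formulas by an amount independent of $k$. Lower bounds of the form $2^{(1-\epsilon)n}$ have been published only for specially constructed formulas, and only for refutations that are nearly regular or have depth at most $n$.

In this paper we prove such bounds for *random* $k$-CNF formulas and for refutations of depth up to $\Omega(kn)$, and hence of depth $Cn$ for any constant $C$. For regular resolution our bound is $2^{(1-O(\log^3 k/k))n}$, where the savings are optimal up to a factor $O(\log^2 k)$. For unrestricted resolution we show that random $k$-CNF formulas require width and clause space $(1-O(k^{-1/2}))n$ and length $(3/2-o_k(1))^n$. We do not obtain length $2^{(1-\epsilon)n}$ for unrestricted resolution.

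We also show that something really changes at depth $\Theta(kn)$. Every unsatisfiable $k$-CNF formula obtained by substituting exclusive ors (of arity divisible by 3) for variables has a refutation of length $O(5^{n/3})\le O(1.71^n)$, which can be made to have either depth $kn/3$ or linear space. This gives a length-depth trade-off with a threshold that is tight up to a constant factor. Together with a similar bound for linear equations, it rules out the two classical sources of hard instances as a route to the general problem.

# 1 Introduction

One reason to study the resolution proof system is that the length and space of its proofs bound from below the running time and memory of SAT solvers. Ben-Sasson and Nordström [BN10] showed that substituting a function such as exclusive or for every variable is a generic way to amplify hardness in resolution, and they used it to obtain trade-offs between length and space. Later work extended such trade-offs to superlinear space [BBI16, BNT13]. These results determine space, and the logarithm of length, at best up to constant factors. This paper is about the top of the range, where the constants decide whether a solver can do substantially better than trying all assignments.

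**Strong exponential lower bounds** Following the terminology for algorithms [IP01], one says that the *Strong Exponential Time Hypothesis (Strong ETH) holds* for a proof system if for every $\epsilon>0$ there are $k$-CNF formulas, with $k$ constant, that require proofs of length $2^{(1-\epsilon)n}$. This is an unconditional statement about proofs. In particular, it is unaffected by the recently announced subexponential algorithms for $k$-SAT [Ope26].

Pudlák and Impagliazzo [PI00] proved Strong ETH for tree-like resolution. Beck and Impagliazzo [BI13] proved it for regular resolution, with savings $\epsilon=\tilde O(k^{-1/4})$. They used inconsistent linear systems modulo a prime in which every field element is written as a sum of bits. They also obtained the best known bound for unrestricted resolution, which is roughly $(3/2)^n$.

Bonacina and Talebanfard improved the underlying width bound to $(1-\tilde O(k^{-1/3}))n$ [BT16]. Using exclusive-or substitution, they also handled refutations in which a small fraction of the variables may be resolved repeatedly along each path [BT17]. Most recently, Efremenko and Itsykson [EI25] proved Strong ETH for refutations of depth at most $n$, even in the stronger system of resolution over parities.

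**Random formulas** The standard benchmark for average-case hardness is a random $k$-CNF formula with linearly many clauses. Such formulas require length $2^{\Omega(n)}$ [CS88, BKPS02], width $\Omega(n)$ [BW01] and clause space $\Omega(n)$ [BG03]. To our knowledge, none of these bounds has been established with a constant approaching 1 as $k$ grows, even for tree-like resolution.

**Length, depth and space** Informally, the *length* of a refutation is its number of clauses, and its *width* is the size of its largest clause. Its *clause space* is the number of clauses that must be in memory at the same time. Its *depth* is the largest number of resolution steps on a path from an axiom to the empty clause. A refutation is *regular* if no variable is resolved twice on any path, in which case its depth is at most $n$.

## 1.1 Our Results in Brief

**Lower bounds for random formulas** Our first main result is that Strong ETH holds on average, and holds well beyond depth $n$.

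**Theorem 1.1 (informal).** *For every $\epsilon>0$ there is a $c>0$ such that for all large $k$, with high probability a random $k$-CNF formula with $2^kn$ clauses is unsatisfiable and has the following properties:*

- *Every resolution refutation of depth at most $ckn$ has length at least $2^{(1-\epsilon)n}$.*
- *Every resolution refutation has width and clause space at least $(1-\epsilon)n$, and length at least $(3/2)^{(1-\epsilon)n}$.*

**Length-depth trade-offs** Our second main result concerns substitution formulas. They satisfy the same lower bounds, but at depth $kn/3$ their refutation length drops to $O(1.71^n)$. The same length can be achieved in linear space. Similarly, inconsistent sparse linear systems modulo a prime can be refuted in length $O(1.74^n)$. Thus the constructions of [BI13] and [BT17] cannot witness Strong ETH for unrestricted resolution.

**What is not proven** We do not settle Strong ETH for unrestricted resolution. Our short refutations do not apply to random formulas, and we conjecture that these require length $2^{(1-\epsilon)n}$ at every depth.

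## 1.2 Overview of Technical Contributions

Three ingredients go into the proofs.

**Counting literals instead of variables** The classical arguments [CS88, BW01] use the fact that a small set of variables contains few clauses of a random formula. This fails for sets of $(1-\epsilon)n$ variables. We use instead that a set of $(1-\epsilon)n$ *literals* contains few clauses. A matching argument for minimally unsatisfiable formulas turns this into a way of answering queries in which very few answers are forced.

**Walking in phases** Turning unforced answers into length lower bounds is an idea from [PI00, Pud00], and it is also used in [BI13, BT17]. The difficulty in deep refutations is that a variable can be forgotten and queried again. We keep one reference assignment for the whole walk through the refutation and change it only when forced. We cut the walk into phases and forget only between phases. The phases are reminiscent of the restarts in [AI25], but our reference assignment is never resampled.

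**Simulating decision lists** We show that resolution can carry out a case analysis along a product of decision lists [Riv87]. The last case of each list mentions no variables, since every assignment that does not belong there falls under a case already refuted. The same phenomenon underlies the simulation of tree-like $k$-DNF resolution by resolution (see [EGM04]). The constants $3/2$ and $5^{1/3}$ also appear in [BBGL08], as bounds for representing parity by a threshold of conjunctions.

## 1.3 Organization of the Rest of This Paper

Section 2 states the results formally, and Section 3 contains preliminaries. Section 4 derives lower bounds from strategies with few forced answers, and Section 5 constructs such strategies for random formulas. Section 6 builds refutations from decision lists. Section 7 combines these tools into the trade-off, and Section 8 lists open questions.

# 2 Formal Statements of Results and Outline of Proofs

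We write $H$ for the binary entropy function and $\mathrm{Vol}(n,b)=\sum_{j\le b}\binom nj$, so that $\mathrm{Vol}(n,\delta n)\le 2^{H(\delta)n}$ for $\delta\le 1/2$. The minimal width of a refutation of $F$ is denoted $W(F\vdash 0)$.

## 2.1 Lower Bounds for Random $k$-CNF Formulas

A formula $F\sim\mathcal F_k(n,m)$ consists of $m$ clauses drawn independently and uniformly from the $2^k\binom nk$ clauses with $k$ distinct variables. "With high probability" means with probability tending to 1 as $n\to\infty$, with $k$ and $\delta$ fixed. If $m\ge 2^kn$, the expected number of satisfying assignments is at most $(2/e)^n$, so $F$ is unsatisfiable with high probability.

**Theorem 2.1 (Length and depth for random formulas).** *Let $k$ be sufficiently large, let $m\le k2^kn$, and let $1000(\ln k)^2/k\le\delta\le 1/4$. With high probability, every resolution refutation of $F\sim\mathcal F_k(n,m)$ of depth at most*
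$$\Bigl(1+\frac{\delta^2k}{400\ln(1/\delta)}\Bigr)\,n$$
*has length at least $2^{(1-2H(\delta))n}$.*

Taking $\delta$ as small as possible, or constant, gives the following.

**Corollary 2.2.** *For $m\le k2^kn$ and $F\sim\mathcal F_k(n,m)$, the following hold with high probability.*

1. *For all large $k$, every refutation of $F$ of depth at most $n$, and so every regular refutation, has length at least $2^{(1-O(\log^3k/k))n}$.*
2. *For every $\epsilon>0$ there is a $c>0$ such that for all large $k$, every refutation of $F$ of depth at most $ckn$ has length at least $2^{(1-\epsilon)n}$.*

Part 1 is nearly tight, since plain backtracking achieves savings $\Omega(\log k/k)$ (Remark 5.6). The proof of Theorem 2.1 also covers the nearly regular refutations of [BT17] (Remark 5.5). Without any restriction on the refutation we obtain the next result.

**Theorem 2.3 (Unrestricted resolution).** *Let $k$ be sufficiently large, let $m\le k2^kn$, and let $\delta=12/\sqrt k$. With high probability, every resolution refutation of $F\sim\mathcal F_k(n,m)$ has*

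- *width greater than $(1-\delta)n$,*
- *clause space at least $(1-\delta)n-k$, and*
- *length at least $\frac12(3/2)^n2^{-H(3\delta)n}$.*

Since clause space $n+O(1)$ always suffices [ET01], this determines the leading constant for space as $k\to\infty$.

## 2.2 Substitution Theorem and Length-Depth Trade-offs

As in [BN10], let $F[f_d]$ be the formula obtained from $F$ by replacing each variable $x$ by $f_d(x_1,\dots,x_d)$ and expanding each clause to CNF. We write $\oplus_d$ for exclusive or of arity $d$.

**Theorem 2.4 (Substitution theorem for length and depth).** *Let $F$ be an unsatisfiable $k_0$-CNF formula over $n_0$ variables. Put $w=W(F\vdash 0)$, $n=dn_0$ and $k=dk_0$.*

1. *If $w>k_0$, then for every integer $\ell\ge1$, every refutation of $F[\oplus_d]$ of depth $D$ has length at least $2^{dw-\ell}/\mathrm{Vol}(n,wD/\ell)$.*
2. *If $3$ divides $d$, then $F[\oplus_d]$ has refutations of length at most $3\cdot2^k\cdot5^{n/3}$. One has depth at most $kn/3$, and another has clause space at most $4n/3+k+3$.*
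3. *If $d$ is even and $f_d$ is any non-constant symmetric function, then $F[f_d]$ has refutations of length at most $3\cdot 2^k\cdot3^{n/2}$. One has depth at most $kn/2$, and another has clause space at most $n+k+3$.*

**Theorem 2.5 (Length-depth trade-off).** *For every $\epsilon>0$ there are $c>0$ and $k_0$ with the following property. For every sufficiently large multiple $k$ of $3k_0$ and infinitely many $n$, there is an unsatisfiable $k$-CNF formula $F_n$ with $n$ variables and $O(n)$ clauses such that:*

- *Every refutation of $F_n$ of depth at most $ckn$ has length at least $2^{(1-\epsilon)n}$.*
- *$F_n$ has a refutation in simultaneous length $O(5^{n/3})$ and depth $kn/3$.*
- *$F_n$ has a refutation in simultaneous length $O(5^{n/3})$ and clause space $4n/3+O(1)$.*
- *Every refutation of $F_n$ has length at least $(3/2)^n2^{-\epsilon n}$ and clause space at least $(1-\epsilon)n-k$.*

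*The constants hidden in the asymptotic notation depend only on $k$.*

The short refutations do not depend on the formula having been produced by substitution.

**Theorem 2.6 (Linear systems).** *Fix a prime $p$ and an integer $k$. Consider a system of linear equations modulo $p$ in $n$ variables, with at most $k$ variables per equation, that has no solution in $\mathbb F_p^n$. Let $F$ encode the system for 0/1-valued variables, each equation being expressed by clauses over its own variables. Then $F$ has a refutation in simultaneous length $3^{n/2}\cdot2^{O(n/\log n)}$ and clause space $n+O(n/\log n)$.*

## 2.3 Proof Ingredients

For the lower bounds we start at the empty clause with an assignment $r$. We walk towards the axioms, always staying at a clause falsified by the current assignment. To avoid reaching an axiom we must sometimes flip a variable. For constant $\delta$ we need only $O(n/k)$ flips for every $\Omega(n)$ steps, as long as the current clause misses at least $\delta n$ variables. In depth $ckn$ we therefore reach a very wide clause that is falsified by an assignment close to $r$. One such clause accounts for few choices of $r$, so there must be many of them.

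For the upper bounds, note that the parity of three bits is determined by five cases: the four odd assignments, and "otherwise". Suppose we are in the case "otherwise" and need to use that the parity is even. We query the three bits. If their parity turns out to be odd, we appeal to a case that has already been refuted. So each triple of variables costs a factor 5 instead of 8, at the price of querying variables repeatedly.

# 3 Preliminaries

## 3.1 Formulas, Restrictions and Resolution

Clauses are sets of literals over distinct variables, and CNF formulas are sets of clauses. A *restriction* $\rho$ is a set of literals over distinct variables, which it sets to true. An *assignment* is a restriction that assigns all $n$ variables. The *distance* between two assignments is their Hamming distance. For a clause $C$ we let $\rho_C=\{\neg a\mid a\in C\}$ be the minimal restriction falsifying $C$.

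A *resolution refutation* of $F$ is a sequence of clause sets, starting with the empty set and ending with a set containing the empty clause. Each step does one of the following:

- It downloads a clause of $F$ (an *axiom*).
- It erases a clause.
- It infers $A\vee B$ from clauses $A\vee x$ and $B\vee\neg x$ in memory (*resolution over $x$*).
- It infers $A\vee B$ from a clause $A$ in memory (*weakening*).

The length is the number of downloads and inferences, and the clause space is the maximal size of a set in the sequence. Joining each inferred clause to its premises gives a directed acyclic graph, and depth is measured in this graph. Weakening can be eliminated without increasing any of these measures.

**Theorem 3.1 ([AD08]).** *Every refutation of a $k$-CNF formula $F$ has clause space at least $W(F\vdash0)-k$.*

In $F[f_d]$ we call $\{x_1,\dots,x_d\}$ the *block* of $x$. In $F[\oplus_d]$, a clause $A\in F$ is replaced by one clause for each assignment to the blocks of $A$ whose parities falsify $A$. This clause contains all variables of these blocks.

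## 3.2 Minimally Unsatisfiable Formulas

A set of clauses $G$ is *unsatisfiable under $\rho$* if no assignment extending $\rho$ satisfies it. We need a standard strengthening of the fact [AL86] that a minimally unsatisfiable formula has more clauses than variables. We include the proof for completeness.

**Lemma 3.2.** *Let $G$ be inclusion-minimal among the sets of clauses unsatisfiable under $\rho$. Then $\rho$ satisfies no clause of $G$. Moreover, if $Z$ is a nonempty set of variables that occur in $G$ and are unassigned by $\rho$, then more than $|Z|$ clauses of $G$ contain a variable of $Z$.*

*Proof.* The first claim follows from minimality. For the second, let $N(Z)$ be the set of clauses of $G$ containing a variable of $Z$. Suppose that $Z$ is a minimal nonempty set with $|N(Z)|\le|Z|$.

Every proper nonempty subset $Z'$ of $Z$ has $|N(Z')|>|Z'|$, and $N(Z)\neq\emptyset$. Hence $|N(Z)|=|Z|$, and by Hall's theorem there is a perfect matching between $Z$ and $N(Z)$.

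By minimality of $G$, some assignment extending $\rho$ satisfies $G\setminus N(Z)$. Reset each variable of $Z$ so that it satisfies its matched clause. The resulting assignment extends $\rho$ and satisfies $G$, which is a contradiction. □

# 4 From Flexible Strategies to Lower Bounds

All our lower bounds go through the following notion. It combines the families of restrictions in [AD08] with the counting of forced answers in [PI00].

**Definition 4.1 (Flexible strategies).** A *strategy* for $F$ is a nonempty family $\mathcal H$ of restrictions that is closed under taking subsets and in which no member falsifies a clause of $F$.

A *step* goes from $\rho\in\mathcal H$ to $\rho\cup\{a\}\in\mathcal H$, where $a$ is a literal over an unassigned variable. The step is *forced* if $\rho\cup\{\neg a\}\notin\mathcal H$. We call $\rho\in\mathcal H$ *extendible* if for every unassigned variable there is a step from $\rho$ assigning it.

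For $\ell\ge1$, we call $\rho_0\in\mathcal H$ *$(\ell,s)$-flexible* if

- **(F1)** every $\rho\in\mathcal H$ with $\rho\supseteq\rho_0$ and $|\rho|<|\rho_0|+\ell$ is extendible, and
- **(F2)** every sequence of at most $\ell$ consecutive steps starting at $\rho_0$ contains at most $s$ forced steps.

Note that flexibility is preserved when $\ell$ is decreased.

## 4.1 One Phase of the Walk

**Lemma 4.2.** *Let $\mathcal H$ be a strategy for $F$. Let $C$ be a clause in a refutation of $F$ such that $\rho_C\in\mathcal H$ is $(\ell,s)$-flexible, and let $\alpha$ be an assignment falsifying $C$. Then there are a clause $C'$ in the refutation and an assignment $\alpha'$ falsifying $C'$ such that:*

- *$\rho_{C'}\in\mathcal H$ and $|C'|\le|C|+\ell$;*
- *$\alpha'$ has distance at most $s$ from $\alpha$;*
- *$C'$ is reached from $C$ by a path towards the axioms on which at least $\ell$ distinct variables are resolved.*

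*Proof.* We walk from $C$ towards the axioms. We maintain a restriction $\rho\in\mathcal H$ that falsifies the current clause and is contained in the current assignment. Initially these are $\rho_C$ and $\alpha$. Since $\rho\in\mathcal H$, the current clause is never an axiom.

If the current clause was derived by weakening, we move to its premise.

Suppose it was derived by resolution over $x$. If $\rho$ does not assign $x$, let $a$ be the literal over $x$ that is true under the current assignment. If $\rho\cup\{a\}\in\mathcal H$, we add $a$ to $\rho$. Otherwise we flip $x$ in the assignment and add $\neg a$ to $\rho$; this is possible by (F1), and it is a forced step. Now $\rho$ assigns $x$, and we move to the premise that it falsifies.

We stop after the move in which the $\ell$th literal is added to $\rho$. This must happen, since the graph is finite and we never reach an axiom. By (F2) there were at most $s$ flips. The final clause $C'$ satisfies $\rho_{C'}\subseteq\rho$, which gives the first item. □

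## 4.2 Refutations of Arbitrary Depth

The second part of the next lemma adapts the random restriction argument of [BI13].

**Lemma 4.3.** *Let $\mathcal H$ be a strategy for $F$ in which every restriction leaving at least $\delta n$ variables unassigned is extendible.*

1. *Every refutation of $F$ has width greater than $(1-\delta)n$.*
2. *Suppose also that $n$ is large, and that every $\rho\in\mathcal H$ leaving at least $n/4$ variables unassigned is $(\lceil n/32\rceil,s)$-flexible. Then every refutation of $F$ has length at least $\frac12(3/2)^n/\mathrm{Vol}(n,\delta n+24s)$.*

*Proof.* Fix a refutation. We first claim that for every $\rho^*\in\mathcal H$ it contains a clause $C$ such that $\rho^*\cup\rho_C$ belongs to $\mathcal H$ and leaves fewer than $\delta n$ variables unassigned.

To see this, walk from the empty clause while maintaining $\rho^*\cup\rho_C\in\mathcal H$, so that $C$ is never an axiom. As long as at least $\delta n$ variables are unassigned, we can extend this restriction to the resolved variable, if necessary, and move to a falsified premise. Closure under subsets preserves the invariant. The walk must end, which proves the claim. Part 1 is the case $\rho^*=\emptyset$.

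For part 2, choose an assignment $r$ uniformly at random. Independently, put each variable in a set $S$ with probability $1/3$. With probability at least $1/2$ we have $|S|\ge n/4$.

In that case, assign the variables outside $S$ one at a time, staying inside $\mathcal H$ and using the value in $r$ whenever possible. These variables can be split into at most 24 batches of size at most $\lceil n/32\rceil$. By flexibility we obtain $\rho^*\in\mathcal H$ that assigns exactly the variables outside $S$ and disagrees with $r$ on at most $24s$ of them.

Call a variable $x$ *bad* for a clause $C$ in either of two cases:

- $x$ does not occur in $C$, and $x\in S$;
- $x$ occurs in $C$, $x\notin S$, and $r$ satisfies the literal of $C$ over $x$.

The clause provided by the claim for $\rho^*$ has at most $b=\delta n+24s$ bad variables.

On the other hand, for a fixed clause each variable is bad with probability exactly $1/3$, independently of the others. So a fixed clause has at most $b$ bad variables with probability at most $\mathrm{Vol}(n,b)(2/3)^n$. A union bound over the clauses of the refutation finishes the proof. □

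# 5 Lower Bounds for Random $k$-CNF Formulas

## 5.1 Main Components

We first state three lemmas and show how they yield Theorems 2.1 and 2.3. The lemmas are proven in Sections 5.3 and 5.4.

**Definition 5.1 (Consistent and sparse restrictions).** Let $s\ge1$ be an integer. A restriction $\rho$ is *$s$-consistent* if no set of at most $s$ clauses of $F$ is unsatisfiable under $\rho$. We write $\mathcal H_s$ for the family of all $s$-consistent restrictions.

For a set $T$ of literals, let $F\langle T\rangle=\{C\in F\mid C\subseteq T\}$. For a set $Y$ of variables unassigned by $\rho$, let $T(\rho,Y)$ consist of the literals falsified by $\rho$ together with both literals over each variable in $Y$.

Suppose that $\rho$ leaves $u$ variables unassigned. We call $\rho$ *$s$-sparse* if $|F\langle T(\rho,Y)\rangle|\le s$ for every set $Y$ of at most $u/4$ unassigned variables.

If the empty restriction is $s$-consistent, then $\mathcal H_s$ is a strategy for $F$. Note also that the sets in the definition of sparseness satisfy
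$$|T(\rho,Y)|=n-u+2|Y|\le n-u/2. \tag{5.1}$$

The first lemma holds for every CNF formula and is the core of the argument.

**Lemma 5.2.** *Let $\rho_0$ be $s$-consistent and $s$-sparse, and suppose that it leaves $u\ge16s+8$ variables unassigned. Then $\rho_0$ is $(\lceil u/8\rceil,s)$-flexible in $\mathcal H_s$.*

In the other two lemmas, $k$ is sufficiently large, $m\le k2^kn$, and $F\sim\mathcal F_k(n,m)$.

**Lemma 5.3.** *Let $u\ge 8n(\ln k)/k$, and let $s\ge3n/k$ be an integer. For every fixed set $T$ of at most $n-u/2$ literals,*
$$\Pr\bigl[\,|F\langle T\rangle|\ge s\,\bigr]\le e^{-uks/(4n)}.$$

**Lemma 5.4.** *With high probability, every set of at most $n/8$ clauses of $F$ is satisfiable.*

## 5.2 Proofs of the Two Theorems

*Proof of Theorem 2.3.* Let $s=\lceil\delta n/18\rceil$. Apply Lemma 5.3 with $u=\delta n$. Since $\delta^2k=144$, the probability bound is at most $e^{-2n}$. There are $4^n$ sets of literals, so with high probability $|F\langle T\rangle|\le s$ for all $T$ with $|T|\le n-\delta n/2$.

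By (5.1), every restriction leaving $u\ge\delta n$ variables unassigned is then $s$-sparse. By Lemma 5.4, with high probability $\mathcal H_s$ is a strategy. For large $n$ we have $16s+8\le\delta n$. So by Lemma 5.2, every member of $\mathcal H_s$ leaving $u\ge\delta n$ variables unassigned is $(\lceil u/8\rceil,s)$-flexible, and in particular extendible.

Both parts of Lemma 4.3 now apply, and $\delta n+24s\le3\delta n$. This gives the bounds on width and length. The bound on space follows from Theorem 3.1. □

For Theorem 2.1 a union bound over all sets of literals is too wasteful. It is enough to control the sets that are close to the starting assignment of the walk.

*Proof of Theorem 2.1.* Put $\lambda=\ln(1/\delta)$, so that $1\le\lambda\le\ln k$ and $\delta k\ge1000\lambda^2$. Let $s=\lceil24\lambda n/k\rceil$. For large $n$ we have
$$s\le25\lambda n/k\qquad\text{and}\qquad16s+8\le\delta n. \tag{5.2}$$

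**Good assignments** For an assignment $r$, let $T_r$ be the set of literals that it falsifies. Call $r$ *good* if $|F\langle T\rangle|\le s$ holds for every integer $u\in[\delta n,n]$ and every set of literals $T$ with
$$|T|\le n-u/2\qquad\text{and}\qquad|T\,\triangle\,T_r|\le3u.$$

For fixed $r$ and $u$, the number of such sets is at most
$$\mathrm{Vol}(2n,3u)\le(2n/u)^{3u}\le(2/\delta)^{3u}\le e^{5\lambda u}.$$
The first inequality follows from $\mathrm{Vol}(N,j)\le(eN/j)^j$ if $3u\le2n$, and from $4^n\le 2^{3u}$ otherwise. The last one uses $\delta\le1/4$.

By Lemma 5.3, each of these sets violates the condition with probability at most $e^{-6\lambda u}$. So a fixed $r$ fails to be good with probability at most $ne^{-\delta n}$.

By Markov's inequality and Lemma 5.4, with high probability at least $2^{n-1}$ assignments are good and $\mathcal H_s$ is a strategy. Fix such a formula $F$.

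**Flexibility near a good assignment** Let $r$ be good, and let $\alpha$ have distance at most $\delta n$ from $r$. Suppose that $\rho\subseteq\alpha$ belongs to $\mathcal H_s$ and leaves $u\ge\delta n$ variables unassigned.

Consider the symmetric difference $T(\rho,Y)\,\triangle\,T_r$. Each unassigned variable contributes one literal to it. Each assigned variable on which $\alpha$ and $r$ disagree contributes two, and the other variables contribute none. Its size is therefore at most $u+2\delta n\le3u$.

Together with (5.1), this shows that $\rho$ is $s$-sparse. By (5.2) and Lemma 5.2, $\rho$ is $(\lceil u/8\rceil,s)$-flexible.

**The walk** Fix a refutation of depth at most $(1+t)n$, where $t=\delta^2k/(400\lambda)$, and fix a good $r$. Start with the empty clause $C_0$ and the assignment $\alpha_0=r$.

Given $C_i$ and $\alpha_i$, let $u_i=n-|C_i|$. If $u_i\ge\delta n$ and $\alpha_i$ has distance at most $\delta n$ from $r$, we apply Lemma 4.2 with $\ell_i=\lceil u_i/8\rceil$ to obtain $C_{i+1}$ and $\alpha_{i+1}$. We call this a phase. Otherwise we stop.

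To bound the number of phases, let $q_i=\ell_0+\dots+\ell_{i-1}$. Lemma 4.2 gives
$$|C_i|\le q_i\le(1+t)n.$$
Hence $\ell_i\ge(n-q_i)/8$, and so $n-q_i\le(7/8)^in$. After $\lceil8\lambda\rceil$ phases we thus have $q_i\ge(1-\delta)n$. Every further phase increases $q_i$ by at least $\delta n/8$. The total number of phases is therefore at most
$$\lceil8\lambda\rceil+\frac{8(t+\delta)}{\delta}\le17\lambda+\frac{\delta k}{50\lambda}.$$

By (5.2), the distance from $r$ to any $\alpha_i$ is at most
$$\frac{25\lambda n}{k}\Bigl(17\lambda+\frac{\delta k}{50\lambda}\Bigr)=\frac{425\lambda^2n}{k}+\frac{\delta n}{2}\le\delta n.$$
So the walk can only stop because $u_i<\delta n$.

**Counting** We have shown that every good assignment is within distance $\delta n$ of an assignment that falsifies a clause of width greater than $(1-\delta)n$ in the refutation. One such clause accounts for at most $2^{\delta n}2^{H(\delta)n}$ good assignments. The length is therefore at least $2^{(1-\delta-H(\delta))n-1}$. Since $\delta<H(\delta)$, the theorem follows. □

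*Remark* 5.5. The depth bound was used only to count phases. Suppose instead that on every path at most $\delta n/16$ variables are resolved more than once. Then each phase resolves at least $\delta n/16$ variables that are resolved nowhere else on the path, so there are at most $16/\delta$ phases. The same length bound follows whenever $\delta^2k\ge400\lambda$.

*Remark* 5.6. Let $m\ge2^kn$, and consider backtracking in a fixed variable order. If $j\ge(1-\frac{\ln k}{2k})n$, then $\binom jk/\binom nk\ge1/(3\sqrt k)$ for large $k$ and $n$. A fixed assignment to the first $j$ variables then falsifies no clause with probability at most $e^{-n/(3\sqrt k)}$. Earlier levels of the search tree have at most $2^j$ nodes. By Markov's inequality, with high probability the tree gives a regular refutation of length $2^{(1-\Omega(\log k/k))n}$.

## 5.3 Sparse Restrictions Are Flexible

*Proof of Lemma 5.2.* Put $\ell=\lceil u/8\rceil$, and note that $\ell+2s\le u/4$. Sparseness therefore gives the following.

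> $(*)$ Let $G\subseteq F$. Suppose that no clause of $G$ is satisfied by $\rho_0$, and that $G$ contains at most $\ell+2s$ variables unassigned by $\rho_0$. Then $|G|\le s$.

**Property (F1)** Let $\rho\supseteq\rho_0$ be $s$-consistent with $|\rho|<|\rho_0|+\ell$. Suppose that neither extension of $\rho$ to some variable $x$ is $s$-consistent. The union of the two witnessing sets has at most $2s$ clauses and is unsatisfiable under $\rho$. Let $G$ be a minimal subset of it that is unsatisfiable under $\rho$.

By Lemma 3.2, no clause of $G$ is satisfied by $\rho$, and $G$ contains fewer than $2s$ variables unassigned by $\rho$. So $(*)$ gives $|G|\le s$. This contradicts the $s$-consistency of $\rho$.

**Property (F2)** Consider consecutive steps $\rho_i=\rho_{i-1}\cup\{a_i\}$ for $1\le i\le j$, where $j\le\ell$. Let $x_i$ be the variable of $a_i$, and let $X=\{x_1,\dots,x_j\}$.

If step $i$ is forced, choose a minimal set $G_i\subseteq F$ with $|G_i|\le s$ that is unsatisfiable under $\rho_{i-1}\cup\{\neg a_i\}$. Let $Y_i$ be the set of variables of $G_i$ that are unassigned by $\rho_{i-1}$. We have $x_i\in Y_i$, since otherwise $G_i$ would be unsatisfiable under $\rho_{i-1}$. If step $i$ is not forced, let $G_i=Y_i=\emptyset$.

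We claim that
$$\text{for every }Z\subseteq Y_i,\text{ at least }|Z|\text{ clauses of }G_i\text{ contain a variable of }Z. \tag{5.3}$$
This is clear if $Z\subseteq\{x_i\}$. Otherwise, apply Lemma 3.2 to the nonempty set $Z\setminus\{x_i\}$.

Let $G^i=G_1\cup\dots\cup G_i$ and $Y^i=Y_1\cup\dots\cup Y_i$. We show by induction on $i$ that
$$|Y^i|\le|G^i|\le s. \tag{5.4}$$
The case $i=0$ is trivial.

For the induction step, let $Z=Y_i\setminus Y^{i-1}$. A variable in $Z$ is unassigned by $\rho_{i-1}$, and hence by all earlier restrictions. If it occurred in some $G_h$ with $h<i$, it would belong to $Y_h$. So no variable of $Z$ occurs in $G^{i-1}$. By (5.3), $G_i$ has at least $|Z|$ clauses outside $G^{i-1}$. Therefore
$$|Y^i|\le|G^i|\le|G^{i-1}|+|G_i|\le2s.$$

No clause of $G^i$ is satisfied by $\rho_0$. Every variable of $G^i$ that is unassigned by $\rho_0$ lies in $X\cup Y^i$, which has size at most $\ell+2s$. So $(*)$ improves the bound to $|G^i|\le s$, which proves (5.4).

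The variables of the forced steps are distinct and all lie in $Y^j$. Hence there are at most $s$ forced steps. □

## 5.4 Two Properties of Random Formulas

*Proof of Lemma 5.3.* Let $t_i\in\{0,1,2\}$ be the number of literals over the $i$th variable in $T$. The number of clauses with $k$ distinct variables contained in $T$ is the $k$th elementary symmetric polynomial in $t_1,\dots,t_n$. By Maclaurin's inequality this is at most $\binom nk(|T|/n)^k$. A random clause therefore lies in $T$ with probability $p\le2^{-k}e^{-uk/(2n)}$.

The probability that at least $s$ clauses lie in $T$ is at most $(emp/s)^s$. By the assumptions on $m$, $s$ and $u$,
$$emp/s\le k^2e^{-uk/(2n)}\le e^{-uk/(4n)}.$$
The lemma follows. □

*Proof of Lemma 5.4.* This is a standard calculation, as in [CS88]. By Lemma 3.2, a minimally unsatisfiable set of $j$ clauses has all its variables within some set of $j$ variables. The probability that such a set exists for some $j\le n/8$ is at most
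$$\sum_{1\le j\le n/8}\binom nj\binom mj\Bigl(\frac jn\Bigr)^{kj}\le\sum_{1\le j\le n/8}\Bigl(4e^2k\Bigl(\frac{2j}{n}\Bigr)^{k-2}\Bigr)^j\le\sum_{1\le j\le n/8}\Bigl(\frac{2j}{n}\Bigr)^j.$$
The last step uses $2j/n\le1/4$ and $4e^2k\cdot4^{3-k}\le1$. Finally, $(2j/n)^j\le(2j/n)4^{1-j}$, so the sum is $O(1/n)$. □

# 6 Short Refutations from Decision Lists

## 6.1 Simulating a Product of Decision Lists

**Definition 6.1 (Decision list).** A *decision list* over a set of variables $X$ is a sequence $\tau_1,\dots,\tau_b$ of distinct restrictions over $X$ with $\tau_b=\emptyset$. The *index* of an assignment $\alpha$ to $X$ is the least $i$ such that $\tau_i\subseteq\alpha$. The list is *flat* if each of $\tau_1,\dots,\tau_{b-1}$ assigns all of $X$.

**Lemma 6.2.** *Let the variables of $F$ be partitioned into cells $X_1,\dots,X_h$, and let $\tau_{j,1},\dots,\tau_{j,b_j}$ be a decision list over $X_j$ for each $j$. Suppose that for every vector $\vec t\in[b_1]\times\dots\times[b_h]$ there is a set $J(\vec t\,)$ of cells such that:*

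- *these cells contain at most $q$ variables in total, and*
- *every assignment to these cells that has index $t_j$ on each $X_j\in J(\vec t\,)$ falsifies a clause of $F$.*

*Then the following hold.*

1. *$F$ has a refutation of length at most $3\cdot2^q\prod_jb_j$ and clause space at most $\sum_j(b_j-1)+q+3$.*
2. *If all lists are flat, $F$ also has a refutation of length at most $3\cdot2^q\prod_jb_j$ and depth at most $qh$.*

*Proof.* For a vector or prefix $\vec v=(t_1,\dots,t_j)$, let $\tau_{\vec v}=\bigcup_{i\le j}\tau_{i,t_i}$. Let $C_{\vec v}$ be the clause whose minimal falsifying restriction is $\tau_{\vec v}$. We derive the clauses $C_{\vec t}$ for all full vectors $\vec t$ in lexicographic order. The last of them is the empty clause.

**Deriving one clause** To derive $C_{\vec t}$, build a complete binary resolution tree over the variables in the cells of $J(\vec t\,)$ that $\tau_{\vec t}$ leaves unassigned. Each leaf corresponds to an assignment $\alpha$ to these cells that agrees with $\tau_{\vec t}$. It is labelled by the clause whose minimal falsifying restriction is $\tau_{\vec t}\cup\alpha$.

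The index of $\alpha$ on each $X_j\in J(\vec t\,)$ is at most $t_j$, so there are two cases.

- All these indices equal $t_j$. Then the leaf clause is a weakening of an axiom.
- The index on some $X_j$ is $t'<t_j$. Then the leaf clause is a weakening of each of the two clauses
$$C_{(t_1,\dots,t_{j-1},t')}\qquad\text{and}\qquad C_{(t_1,\dots,t_{j-1},t',t_{j+1},\dots,t_h)}. \tag{6.1}$$

Each tree uses at most $2^q$ downloads, $2^q$ weakenings and $2^q$ resolution steps. This gives the length bound, provided that one of the clauses in (6.1) is available.

**Small space** For part 1 we use the first clause in (6.1). We maintain the invariant that when work on $\vec t$ begins, the memory consists of the clauses $C_{(t_1,\dots,t_{j-1},t')}$ for all $j\le h$ and $t'<t_j$. There are at most $\sum_j(b_j-1)$ of these. Evaluating the tree depth-first needs room for at most $q+3$ more clauses.

After deriving $C_{\vec t}$, let $j$ be the last coordinate with $t_j<b_j$. If there is none, we are done. Otherwise all later coordinates contribute the empty restriction, so $C_{\vec t}=C_{(t_1,\dots,t_j)}$. This is the only new clause that the invariant requires for the next vector $(t_1,\dots,t_{j-1},t_j+1,1,\dots,1)$. We keep it and erase the clauses that are no longer required.

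**Small depth** For part 2 we use the second clause in (6.1), which was derived earlier, and we never erase anything.

In a flat list, $t_j<b_j$ implies that $\alpha$ equals $\tau_{j,t_j}$ on $X_j$ and has index $t_j$ there. So the second case can occur only for a cell with $t_j=b_j$.

Consequently, whenever a path from the empty clause passes from one tree to another, one more cell becomes fully assigned. After $h$ such transitions the tree has height 0. The path therefore contains at most $qh$ resolution steps. □

## 6.2 Linear Systems

*Proof of Theorem 2.6.* Since the system has no solution over $\mathbb F_p$, some linear combination of at most $n+1$ of its equations reads $0=1$. After rescaling, these equations sum to $0=1$.

Split them into $K=\lfloor\frac12\log_pn\rfloor$ groups of at most $\lceil(n+1)/K\rceil$ equations each. Write the sum of the $g$th group as $\sum_ia_{g,i}x_i=c_g$. Then $\sum_ga_{g,i}=0$ for every $i$, and $\sum_gc_g=1$.

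Let the *type* of $x_i$ be $(a_{1,i},\dots,a_{K,i})$. There are at most $p^K\le\sqrt n$ types. We can therefore partition the variables into pairs of equal type and at most $\sqrt n$ single variables.

For a pair we use the list $(00,11,\emptyset)$. Its three indices correspond to the two bits having sum $0$, $2$ and $1$, respectively. For a single variable we use the list $(0,\emptyset)$, whose index determines the value.

An index vector $\vec t$ thus determines the value $v_g$ of every form $\sum_ia_{g,i}x_i$. These values sum to 0, so $v_g\ne c_g$ for some $g$. Let $J(\vec t\,)$ consist of the cells containing a variable that occurs in an equation of group $g$. An assignment to these cells with the prescribed indices violates the sum of group $g$. It therefore violates one of the equations in the group, and so falsifies a clause of $F$.

Lemma 6.2 now applies with $q\le2k\lceil(n+1)/K\rceil=O(n/\log n)$, with $\prod_jb_j\le3^{n/2}2^{\sqrt n}$, and with $\sum_j(b_j-1)=n$. □

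# 7 Trade-off Results for Substitution Formulas

## 7.1 Proof of the Substitution Theorem

We lift a width lower bound in the manner of [AD08, BT17] and record that the resulting strategy is flexible.

**Lemma 7.1.** *Let $F$ be a $k_0$-CNF formula with $w=W(F\vdash0)>k_0$. Then $F[\oplus_d]$ has a strategy in which, for every $\ell\ge1$, every member $\rho_0$ with $|\rho_0|\le dw-\ell$ is $(\ell,w)$-flexible.*

*Proof.* Call a clause *narrow* if it has a derivation from $F$ in which all clauses have width less than $w$. Let $\mathcal G$ be the family of restrictions that falsify no narrow clause. All axioms are narrow and the empty clause is not, so $\mathcal G$ is a strategy for $F$.

Every $\sigma\in\mathcal G$ with $|\sigma|<w$ is extendible. Otherwise the two extensions of $\sigma$ to some variable $x$ would falsify narrow clauses containing $x$ and $\neg x$, respectively. Their resolvent would be falsified by $\sigma$. It would then have width less than $w$ and be narrow, which is a contradiction.

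For a restriction $\rho$ to the variables of $F[\oplus_d]$, let $\sigma(\rho)$ assign to each variable of $F$ whose block is fully assigned the parity of that block. Then $\mathcal H=\{\rho\mid\sigma(\rho)\in\mathcal G\}$ is a strategy for $F[\oplus_d]$.

A variable that does not complete a block can be given either value. If $|\rho|<dw$, then $|\sigma(\rho)|<w$, so the last variable of a block can be set to produce a parity allowed by $\mathcal G$. This proves (F1).

Every forced step completes a block, and a restriction of size at most $dw$ has at most $w$ complete blocks. This proves (F2). □

*Proof of Theorem 2.4.* For part 1, start at the empty clause with any assignment $r$. Apply Lemma 4.2, with the strategy of Lemma 7.1, as long as the current clause has width at most $dw-\ell$. There are at most $D/\ell$ phases. So $r$ is within distance $wD/\ell$ of an assignment that falsifies a clause of width greater than $dw-\ell$. One such clause accounts for at most $2^{n-dw+\ell}\,\mathrm{Vol}(n,wD/\ell)$ of the $2^n$ choices of $r$, and the bound follows.

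For part 2, split every block into triples. For each triple use the flat list consisting of the four odd assignments followed by $\emptyset$. An index vector $\vec t$ determines the parity of every block. Since $F$ is unsatisfiable, these parities falsify some clause $A\in F$. Let $J(\vec t\,)$ consist of the triples in the blocks of $A$. Now apply Lemma 6.2 with $q=k$, $h=n/3$ and $b_j=5$.

For part 3, split every block into pairs and use the flat list $(00,11,\emptyset)$. An index vector determines the number of ones in each block, and hence the value of $f_d$ on it. Proceed as before, with $h=n/2$ and $b_j=3$. □

## 7.2 The Length-Depth Trade-off

*Proof of Theorem 2.5.* Choose $0<\gamma\le1/8$ such that $3\gamma+H(\gamma)\le\epsilon$ and $H(3\gamma)<\epsilon$. By Theorem 2.3 there is a $k_0$ such that for all large $n_0$, some unsatisfiable $k_0$-CNF formula $F$ with $n_0$ variables and $2^{k_0}n_0$ clauses has $w=W(F\vdash0)\ge(1-\gamma)n_0$.

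Let $d=k/k_0$ be a multiple of 3 with $d\ge24/\gamma$. Put $n=dn_0$, $F_n=F[\oplus_d]$ and $c=\gamma^2/k_0$.

For the first item, apply part 1 of Theorem 2.4 with $\ell=\lceil\gamma n\rceil$. If $D\le ckn=\gamma^2dn$, then $wD/\ell\le\gamma n$. The length is therefore at least
$$2^{(1-2\gamma-H(\gamma))n-1}\ge2^{(1-\epsilon)n}.$$

The second and third items are part 2 of Theorem 2.4.

For the last item, note that $dw\ge(1-\gamma)n\ge 7n/8$. By Lemma 7.1, the hypotheses of Lemma 4.3 hold for large $n$ with $\delta=2\gamma$ and $s=w\le n/d$. Since $\delta n+24s\le3\gamma n$, the length bound follows. The space bound follows from part 1 of Lemma 4.3 and Theorem 3.1. □

# 8 Concluding Remarks

We close with some questions raised by these results.

**Unrestricted resolution** The main problem remains open. The formulas in Theorem 2.5 have flexible strategies and nevertheless have short refutations. So flexibility alone cannot give the bound $2^{(1-\epsilon)n}$ at all depths. Random formulas lack the local symmetries that our short refutations use, which suggests the following.

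**Conjecture 1.** *For every $\epsilon>0$ and all large $k$, with high probability $F\sim\mathcal F_k(n,2^kn)$ requires resolution refutations of length $2^{(1-\epsilon)n}$.*

**Other substitution functions** Lemma 6.2 can be applied with cells that consist of several blocks. Hence a function $f_d$ can yield formulas $F[f_d]$ requiring length $2^{(1-\epsilon)n}$ only if many independent copies of it need long decision lists.

**Open Question 2.** *Is there, for every $\epsilon>0$, a Boolean function $f_d$ such that for all $L$, every decision list whose index determines the values of $L$ independent copies of $f_d$ has length at least $2^{(1-\epsilon)dL}$?*

For exclusive or, Theorem 2.5 places the base of the exponential between $3/2$ and $5^{1/3}$. We do not know its exact value.

**Depth versus space** Our short refutations have either linear depth or linear space, and the construction does not give both at once.

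**Open Question 3.** *Do the formulas in Theorem 2.5 require length close to $2^n$ when depth and clause space are both polynomially bounded?*
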